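# Tight Competitive Ratios for Online Smoothed Demand Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online smoothed demand management (OSDM), an operator with a battery buys energy at prices in $[1,\theta]$ and serves demands before their deadlines. It pays switching costs with coefficients $\gamma,\delta$ and a storage-dependent delivery cost with coefficients $c,\varepsilon$. Lechowicz et al. state an optimal competitive ratio that grows like $\sqrt\theta$ when switching is free. We show that no online algorithm attains it in general. Over their whole parameter range, the optimal deterministic ratio is, up to absolute constants,
$$\sqrt\theta+\gamma+\delta+\min\Big\{\theta^{2/3},\ \sqrt{c\theta/\varepsilon},\ \frac{c\theta}{1+\delta}\Big\}.$$
Randomization improves this by at most a factor of order $\log\theta$, and for some parameters by exactly that order. For $c=0$, we determine the deterministic and randomized ratios to within an additive $1/2$.

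## 1 Introduction

A large energy consumer can avoid high prices by buying early and storing, or by postponing work. Lechowicz, Christianson, Hajiesmaili, Wierman and Shenoy [1] introduced OSDM to study both options at once. Their main theorem gives a competitive ratio $\alpha$ for an algorithm called PAAD, and a companion theorem states that $\alpha$ is optimal [1, Theorems 4.3 and 5.1].

Their analysis charges the offline optimum, for each flexible demand, at least the lowest price in that demand's window [1, Lemma E.3]. But the optimum can serve flexible demand with energy stored before the demand arrived. This interaction changes the answer by a polynomial factor, so we return to the question:

*What is the best competitive ratio for OSDM when storage and flexible demand interact?*

### 1.1 Contributions

Scale prices to $[1,\theta]$, and let $R_{\rm det}$ and $R_{\rm rand}$ be the optimal deterministic and randomized ratios. Put
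$$\kappa=\gamma+\delta,\qquad \mu=\min\Big\{\theta^{2/3},\ \sqrt{c\theta/\varepsilon},\ \frac{c\theta}{1+\delta}\Big\},$$
where the middle term is $\infty$ if $\varepsilon=0$.

**Theorem 1.1.** *Under the assumptions of [1], the following hold with absolute implied constants.*

*(a) $R_{\rm det}=\Theta(\sqrt\theta+\kappa+\mu)$.*

*(b) $R_{\rm rand}=\Omega\big(\sqrt\theta+\kappa+\mu/\log(2+\varepsilon\mu+\delta)\big)$. For some parameters, $R_{\rm det}/R_{\rm rand}=\Theta(\log\theta)$.*

*(c) If $c=0$, then $\alpha_\infty-\frac12<R_{\rm rand}\le R_{\rm det}\le\alpha_\infty$, where $\alpha_\infty$ is the long-horizon limit of $\alpha$.*

For $c=1$ and $\varepsilon=\kappa=0$, both ratios are $\Theta(\theta^{2/3})$, whereas $\alpha\le2\sqrt\theta$. So the guarantee stated in [1] is out of reach for every algorithm, and part (a) gives the correct order. Part (b) answers the question, raised in [1, Section 5], of whether randomization helps. Part (c) recovers $\alpha$ when $c=0$. It needs a new algorithm, because PAAD's ratio can be as large as $\theta$ even there.

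Section 4 presents the algorithms and Section 5 the lower bounds. Full proofs are in the appendices.

### 1.2 Related Work

**Online Search.** Random reservation prices, and their averaging into deterministic fractional algorithms, are due to El-Yaniv et al. [3]; see Lorenz et al. [4] for minimization. We use this device in Theorem 4.3. Online conversion with switching costs [2] is OSDM with one demand and no storage. The number $\beta$ in Theorem 5.1 is the deterministic ratio given there. We include a proof because we need the bound for randomized algorithms with storage. Bibbens et al. [7] obtain a tight square-root bound for one-way trading with a peak charge.

**Storage Management.** Chau, Zhang and Chen [5] charge a battery whenever the price is below a fixed threshold, and our algorithm extends their rule. Yang et al. [6] obtain the optimal ratio for inflexible demand. Neither model has deferrable demand or a state-dependent delivery cost.

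## 2 Problem Formulation

### 2.1 Online Smoothed Demand Management

**Problem Statement.** We rescale money and energy so that $p_{\min}=1$, $p_{\max}=\theta$, and the (positive) storage capacity is $1$. At step $t\in[T]$ the operator sees a price $p_t\in[1,\theta]$, a base demand $b_t$, and a flexible demand $f_t$ with deadline $\Delta_t\in(t,T]$. We call both demands *jobs*, with *windows* $\{t\}$ and $[t,\Delta_t]$.

The operator buys $x_t\ge0$ and delivers $z_t\ge0$. The storage level $s_t=s_{t-1}+x_t-z_t$ starts at $s_0=0$ and must stay in $[0,1]$. With $x$ and $z$ zero outside $[T]$, the cost is
$$\sum_{t=1}^{T}\Big[p_tx_t+\big(\varepsilon+c(1-s_{t-1})\big)p_tz_t\Big]+\sum_{t=1}^{T+1}\Big[\gamma|x_t-x_{t-1}|+\delta|z_t-z_{t-1}|\Big].$$
This is the switching model with decreasing delivery cost, the setting of [1, Theorem 4.3].

In every interval, a feasible schedule delivers at least the total size of the jobs whose windows lie in that interval. This is the only demand constraint we use to bound a cost from below. Every schedule we construct gives each job exactly its size within its window. Our results therefore hold whether or not excess delivery is allowed.

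**Definition 2.1 (Competitive ratio).** An algorithm is *$\rho$-competitive* if $\mathbb E[\mathrm{ALG}]\le\rho\,\mathrm{OPT}+C$ on every instance. The constant $C$ may depend on $\theta,\gamma,\delta,c,\varepsilon$, but not on the instance or on $T$. The algorithm knows $T$. We write $R_{\rm det}$ and $R_{\rm rand}$ for the infima of the ratios that hold for all $T$.

The analysis in [1] uses such a constant, namely $C=\theta$.

### 2.2 Assumptions and Notation

As in [1], all coefficients are nonnegative, $c+\varepsilon\le1$, and $2\kappa\le\theta-1$. Our upper bounds do not use the last assumption. Let $W$ be the total demand, so that $\mathrm{OPT}\ge W$. Put
$$k=\frac{2\kappa}{1+\varepsilon},\qquad h(a)=1-a(1-e^{-1/a})=\int_0^1(1-e^{-v/a})\,dv .$$
The function $h$ is decreasing, and $\frac1{3a}\le h(a)\le\frac1{2a}$ for $a\ge1$. For $c=0$, the equation defining $\alpha$ in [1, Section 5] rearranges to
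$$\alpha(1+k/T)=1+k+(\theta-1)h(\alpha).\tag{1}$$
We denote its positive root by $\alpha_T$ and allow $T=\infty$. Note that $\alpha_T\le\alpha_\infty$.

## 3 Warmup and Preliminary Results

**The Ratio $\alpha$.** Let $c=1$ and $\varepsilon=\kappa=0$. By the formula in [1], $y=2/\alpha$ is the positive solution of $(2\theta-1)e^{-y}=2\theta+1-2\theta y$. The inequality $e^{-y}\le1-y+y^2/2$ gives $2\le y+\theta y^2$. Hence $\alpha\le2\sqrt\theta$, as used above.

**Separate Accounting.** PAAD assigns each flexible demand its own buyer, called a driver. This already fails without delivery or switching costs.

**Proposition 3.1.** *If $c=\varepsilon=\kappa=0$ and $\theta>1$, the ratio of PAAD [1, Algorithms 1 and 2] is at least $\theta$.*

*Proof.* Repeat the prices $(1,\theta,\theta)$. In each period, release a unit flexible demand at the second step, due at the third. The optimum pays $1$ per period by using the storage. The driver's threshold is at most $\theta/\alpha<\theta$, so it buys nothing at the second step and requests one unit at the third. This request is reduced only if the step ends with full storage. In either case PAAD buys at least one unit at price $\theta$ in the period. ∎

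**Split Deliveries.** The delivery cost depends on the storage level *before* the step. So the term in $c$ vanishes when a full storage is emptied in one step, but not when it is emptied in two.

**Lemma 3.2.** *Let all prices in an interval $I$ be at least $r$. Suppose a schedule delivers at least $v$ in $I$ through step $\tau$, and at least $w$ in $I$ after $\tau$. Then its purchase and delivery cost in $I$ is at least $crv\min\{w,1\}$.*

*Proof.* Let $X$ be the amount bought in $I$. For $t\in I$ with $t>\tau$, we have $1-s_{t-1}\ge(v-X)^+$. The cost is thus at least $rX+cr(v-X)^+\min\{w,1\}$. The claim follows because $c\le1$. ∎

Informally, the exponent $2/3$ arises as follows. Take $c=1$ and $\varepsilon=\kappa=0$, and aim for ratio $R$. Suppose a job of size $v\approx R/\theta$ falls due at price $\theta$ while a large job is pending. Postponing the large job risks a cost of order $\theta v$, so the algorithm must spend its storage on it now.

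Next, a second large job arrives at a price of about $R$. The algorithm cannot afford to buy, since the price may return to $1$. An offline schedule that postponed the first large job serves the second from storage at cost about $vR$. If the price jumps to $\theta$, the ratio is $\theta/(vR)\approx\theta^2/R^2$. This equals $R$ at $R=\theta^{2/3}$.

## 4 A Unified Competitive Algorithm

### 4.1 The FLUSH Algorithm

The algorithm has a price threshold $r\ge1$ and a trigger level $u\in(0,\infty]$. A *run* is a maximal interval of steps with $p_t>r$.

> **Algorithm FLUSH$(r,u)$.** At step $t$:
>
> 1. If $p_t\le r$, deliver all pending demand and buy enough to leave the storage full.
> 2. If $p_t>r$, finish the jobs due at $t$. Use the storage first and buy only the shortfall.
> 3. If $t$ is the first step of its run at which the jobs released in the run and due by $t$ have total size above $u$, also *flush*. That is, deliver pending demand from storage, earliest deadline first, until the storage is empty or nothing is pending.

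The schedule is feasible by construction, and each run has at most one flush.

### 4.2 Competitive Analysis

**Theorem 4.1.** *Let $r=\max\{\sqrt\theta,\mu\}$. Let $u=\theta/(cr^2)$ if $\mu=\theta^{2/3}$, and $u=\infty$ otherwise. Then FLUSH$(r,u)$ is $(44r+2\kappa)$-competitive.*

A random trigger level allows a smaller threshold.

**Theorem 4.2.** *Suppose $\Lambda=\ln(cr^2/\theta)>0$ and $c\theta\le\Lambda r\max\{\varepsilon r,1+\delta\}$. If $\ln u$ is uniform on $[-\Lambda,0]$, then FLUSH$(r,u)$ is $(45r+2\kappa)$-competitive.*

Averaging over thresholds gives the ratio in (1).

**Theorem 4.3.** *If $c=0$, a weighted average of the schedules FLUSH$(r,\infty)$ is a deterministic algorithm that is $\alpha_T$-competitive on horizon $T$.*

### 4.3 Proof Overview

Switching and the steps outside runs cost $O(r+\kappa)$ per unit of demand. Within a run, the storage deficit is at most $u$ until the flush, which limits the delivery cost. After the flush, the optimum has also delivered more than $u$. Lemma 3.2 then charges it for the jobs that are released later and fall due in the run. Appendix A gives the details.

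## 5 Fundamental Limits

**Prices and Switching.** The first bound uses a single large job.

**Theorem 5.1.** *Let $\beta$ be the positive root of $\beta=1+k+(\theta-1-k)h(\beta)$. Then $R_{\rm rand}\ge\beta$. Moreover, $\beta\ge\max\{1+\kappa,\sqrt{\theta/3}\}$ and $\beta>\alpha_\infty-\frac12$.*

**Storage and Flexible Demand.** The main lower bound is the following.

**Theorem 5.2.** *We have*
$$R_{\rm det}\ge\frac{\mu}{14000},\qquad R_{\rm rand}\ge\frac{\mu}{56000\,\big(1+\log_2(1+\varepsilon\mu+2\delta)\big)}.$$

The adversary releases many small jobs at price $\mu$, each due before its predecessor. The threat described in Section 3 keeps the algorithm from serving much of this demand early. The adversary then raises the price to $\theta$ at a moment when the algorithm is behind on every suffix of the jobs. The algorithm must split its deliveries, while the optimum makes a single one. Appendix B gives the proof. We have not optimized the constants.

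*Proof of Theorem 1.1.* Part (a) and the lower bound in (b) follow from Theorems 4.1, 5.1 and 5.2. Part (c) follows from Theorems 4.3 and 5.1.

For the separation in (b), take $c=1$, $\varepsilon=\gamma=0$ and $\delta=\theta^{2/5}$, with $\theta$ large. Then $R_{\rm det}=\Theta(\theta^{3/5})$. For $r=10\theta^{3/5}/\ln\theta$ we have $\Lambda\ge\frac1{10}\ln\theta$, so Theorem 4.2 applies. With Theorem 5.2, it gives $R_{\rm rand}=\Theta(\theta^{3/5}/\log\theta)$. ∎

**Delivery Cost Dynamics.** The model of [1] also allows the increasing delivery cost $(\varepsilon+cs_{t-1})p_tz_t$, which [1, Theorem 5.3] states is strictly easier.

**Theorem 5.3.** *For the increasing delivery cost with $\varepsilon=0$, both optimal ratios are $\Theta(\sqrt\theta+\kappa+\min\{\theta^{2/3},c\theta\})$.*

The increasing case can therefore be polynomially harder. For $c=1$, $\varepsilon=\gamma=0$ and $\delta=\sqrt\theta$, its ratio is $\Theta(\theta^{2/3})$, against $\Theta(\sqrt\theta)$ in the decreasing case.

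## 6 Conclusion

We have determined the order of the optimal deterministic ratio throughout the parameter range of [1, Theorem 4.3], and the order of the largest gain from randomization. We have not determined the leading constant for $c>0$, the exact logarithmic factor in every randomized regime, or the ratio for increasing delivery costs with $\varepsilon>0$. The range $\kappa\gg\theta$, which [1] excludes, also remains open.

## Appendix A: Deferred Proofs from Section 4

### A.1 The Cost of a Run

Fix an optimal schedule $(x^*,z^*)$ and a run. A job released in the run is *inner* if it is also due in the run, and *outer* otherwise. We use the following quantities.

- $N$ is the total size of the jobs released in the run, and $D\le N$ is that of the inner jobs.
- $X$ is the amount the optimum buys in the run.
- $K$ is the optimum's purchase and delivery cost in the run, plus its delivery switching cost between steps of the run.

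Then
$$X\ge D-1,\qquad K\ge rX,\qquad K\ge\varepsilon rD.\tag{2}$$
Summing over runs gives $\sum N\le\mathrm{OPT}$ and $\sum K\le\mathrm{OPT}$.

If the run contains step 1, FLUSH buys and delivers exactly $D$ in it, and $X\ge D$. For $r\ge\sqrt\theta$ this costs at most $2\theta D\le2rK$. We set $\Gamma=0$ for this run.

FLUSH enters every other run with full storage and nothing pending. Let $\tau$ be the flush step, or the last step of the run if there is no flush. Let $A$ be the amount FLUSH delivers in the run through $\tau$. Let $\Gamma=\sum c(1-s_{t-1})p_tz_t$, summed over the same steps.

**Lemma A.1.** *Let $r\ge\sqrt\theta$, and suppose that $u=\infty$ or $cu\ge\theta/r^2$. In a run not containing step 1:*

*(i) $A\le N$, and either $A\le D$ or $u<D<A\le1$.*

*(ii) $\Gamma\le c\theta\min\{u,D,1\}A$.*

*(iii) The purchase and delivery cost of FLUSH is at most $5rK+\Gamma$.*

*(iv) Either $\delta D\le3K$ or $\Gamma\le36rK$.*

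*Proof.* Clearly $A\le N$. Let $D'$ be the total size of the inner jobs released after $\tau$. We prove (i) together with this claim: the purchases in the run, and the deliveries in the run after $\tau$, are each at most $\max\{D',D-1\}$.

Suppose no outer job receives energy in the run. Then FLUSH delivers $D\ge A$ and buys $(D-1)^+$. Without a flush, the run has no step after $\tau$. After a flush there are two possibilities. Either nothing is pending, and the later deliveries equal $D'$. Or the storage is empty, so $A\ge1$ and the later deliveries are at most $D-1$.

Suppose instead that an outer job receives energy. This happens in a flush, so $D>u$. Nothing was bought in the run through $\tau$, so $A\le1$. By the deadline order, no inner job remains pending. The later deliveries equal $D'$, and the purchases are at most $D'$. This proves (i) and the claim.

Since $\theta\le r^2$ and $u\ge\theta/r^2$, both alternatives in (i) give
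$$\theta A\le r^2D.\tag{3}$$

(ii) Before $\tau$, FLUSH delivers only due jobs, of total size at most $\min\{u,D\}$. Hence $1-s_{t-1}\le\min\{u,D,1\}$ at every step $t\le\tau$ of the run.

(iii) By (2), $\max\{D',D-1\}\le\min\{D',1\}+X$ and $\theta X\le rK$. If $D'>0$, there was a flush. The optimum then delivers more than $u$ in the run through $\tau$, and at least $D'$ afterwards. Lemma 3.2 gives
$$rK\ge cr^2u\min\{D',1\}\ge\theta\min\{D',1\}.$$
So the purchases and the deliveries after $\tau$ cost at most $4rK$ together. The deliveries through $\tau$ cost at most $\varepsilon\theta A+\Gamma$. By (3) and (2), this is at most $rK+\Gamma$.

(iv) If the run has one step or $D=0$, then $\Gamma=0$. Otherwise let $Z\ge D$ be the amount the optimum delivers in the run. If one step carries at least $2Z/3$, a neighboring step of the run carries at most $Z/3$, so $K\ge\delta D/3$. If no step does, then the first step at which the cumulative delivery reaches $Z/6$ leaves at least $Z/6$ for later. Lemma 3.2 gives $36K\ge crD\min\{D,1\}$. By (ii) and (3), $\Gamma\le cr^2D\min\{D,1\}\le36rK$. ∎

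Overall, FLUSH delivers $W$ and buys at most $W+1$. Its purchases and deliveries outside runs cost at most $r(2W+1)$, and its switching cost is at most $2\kappa(W+1)$. Under the hypotheses of Lemma A.1, therefore,
$$\mathrm{FLUSH}\le(7r+2\kappa)\,\mathrm{OPT}+\sum_{\text{runs}}\Gamma+r+2\kappa.\tag{4}$$

### A.2 Proof of Theorem 4.1

By (4), it suffices to show $\Gamma\le r(N+36K)$ in each run.

If $\mu=\theta^{2/3}$, then $r=\theta^{2/3}$ and $\Gamma\le c\theta uN=rN$.

Otherwise $u=\infty$ and $c\theta\le r\max\{\varepsilon r,1+\delta\}$. By Lemma A.1(iv) we may assume $\delta D\le3K$. With (2), this gives
$$\max\{\varepsilon r,1+\delta\}\,D\le N+3K.\tag{5}$$
Since $A\le D$, we get $\Gamma\le c\theta D\le r(N+3K)$. ∎

### A.3 Proof of Theorem 4.2

We have $r\ge\sqrt\theta$ and $u\ge e^{-\Lambda}=\theta/(cr^2)$, so (4) applies. The runs and the numbers $N,D,K$ do not depend on $u$. It suffices to show $\mathbb E\Gamma\le r(2N+36K)$. As above, we may assume $\delta D\le3K$, and also $D>0$.

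The density of $u$ is $1/(\Lambda u)$. If $D\ge1$, then $A\le D$, so $\mathbb E\Gamma\le c\theta D\,\mathbb E u\le c\theta D/\Lambda$.

If $D<1$, then $\Gamma\le c\theta u$ when $u<D$, and $\Gamma\le c\theta D^2$ when $u\ge D$. Hence
$$\mathbb E\Gamma\le\frac{c\theta}{\Lambda}\Big(D+D^2\ln\frac1D\Big)\le\frac{2c\theta D}{\Lambda}.$$
In both cases, the hypothesis and (5) give $\mathbb E\Gamma\le2r(N+3K)$. ∎

### A.4 Proof of Theorem 4.3

Write $\alpha=\alpha_T$ and $\ell=\theta-(\theta-1)e^{-1/\alpha}$. Equation (1) says that $\alpha\ell=\theta+k-\alpha k/T$. Draw $r$ from the probability density $\alpha/(\theta-r)$ on $[1,\ell]$, or take $r=1$ if $\theta=1$. For $p\in[1,\theta]$,
$$g(p):=\mathbb E\big[r+(\theta-r)\mathbf 1\{p>r\}\big]=\theta-\alpha(\ell-p)^+\le\alpha p+\frac{\alpha k}{T}-k .$$

In each run, FLUSH$(r,\infty)$ delivers $D$. It buys $(D-1)^+$, or $D$ if the run contains step 1. So it buys and delivers no more than the optimum does in that run.

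Let $X^*=\sum x_t^*$ and $Z^*=\sum z_t^*$, so that $W\le Z^*\le X^*\le Z^*+1$. The purchase cost of FLUSH is at most $r(X^*+1)+(\theta-r)\sum_{p_t>r}x_t^*$. Its delivery cost is at most $\varepsilon rZ^*+\varepsilon(\theta-r)\sum_{p_t>r}z_t^*$. Its expected total cost is therefore at most
$$\sum_t g(p_t)(x_t^*+\varepsilon z_t^*)+2\kappa W+\theta+2\kappa .$$

Now $2\kappa W\le k(X^*+\varepsilon Z^*)\le2\kappa Z^*+k$. The optimum's switching cost is at least $2\kappa Z^*/T$, since both of its sequences rise from $0$ to at least $Z^*/T$ and return. Also $\alpha k/T\le\theta+k$. So the expected cost is at most $\alpha\,\mathrm{OPT}+2\theta+4\kappa$.

Finally, play the expected purchase and delivery at each step. This is a deterministic online algorithm, and it is feasible because the constraints are linear. For $c=0$ the cost is convex, so averaging does not increase it. ∎

## Appendix B: Deferred Proofs from Section 5

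### B.1 Proof of Theorem 5.1

Let an algorithm be $\rho$-competitive, and put $d=\theta-1-k\ge0$. Fix integers $n,M,H$ and a probability $q>0$ with $kq<1$. Let $v_i=id/n$ and $\pi_i=1+d-v_i$, so that $\pi_i+k=\theta-v_i$.

**Instances.** Step 1 has price $\theta$ and releases one job of size $f$, due at $T=1+nH$. Then come $n$ phases of $H$ steps each. In random instance $j\in[n]$, each step of each phase $i\le j$ is independently *low* with probability $q$, and a low step has price $\pi_i$. All other steps have price $\theta$. Let $\xi_t$ indicate that step $t$ is low.

**Online cost.** Since $|x_t-z_t|\le1$, replacing $x$ by $z$ changes the purchase and switching costs by at most $(\theta+2\gamma)T$. Moreover,
$$\sum_t|z_t-z_{t-1}|=2\sum_t(z_t-z_{t-1})^+\ge2\sum_t\xi_t(z_t-z_{t-1}),$$
and $\mathbb E[\xi_tz_{t-1}]\le q\,\mathbb E z_{t-1}$ by independence. Using $p_t\ge1$, we get
$$\mathbb E[\mathrm{ALG}]+(\theta+2\gamma)T\ge(1+\varepsilon)(1-kq)\,\mathbb E\sum_t(p_t+k\xi_t)z_t .$$

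Of the first $f$ units delivered, let $a_i$ be the expected fraction delivered in phase $i$. It is the same in all instances $j\ge i$, and $\sum_ia_i\le1$. On instance $j$, the last expectation is at least $f(\theta-\sum_{i\le j}v_ia_i)$.

**Offline cost.** Fill the storage at step 1, at a cost independent of $f$, and keep it full. If phase $j$ contains $M$ consecutive low steps, serving the job evenly over them costs $(1+\varepsilon)f(\pi_j+k/M)$. This event has probability tending to $1$ as $H\to\infty$. Otherwise the job costs at most $(1+\varepsilon)f(\theta+k)$.

**Comparison.** Let $f\to\infty$, $H\to\infty$, $M\to\infty$ and $q\to0$, in this order. By compactness, there are $a_i\ge0$ with $\sum a_i\le1$ and
$$A_j:=\sum_{i\le j}v_ia_i\ge(\theta-\rho\pi_j)^+\qquad(j\in[n]).$$
If $d=0$, this gives $\rho\ge\theta=\beta$. Otherwise put $v^*=1+d-\theta/\rho$, so that $A_j\ge\rho(v_j-v^*)^+$. Summation by parts gives
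$$\sum_i a_i=\frac{A_n}{d}+\sum_{j<n}A_j\Big(\frac1{v_j}-\frac1{v_{j+1}}\Big).$$
Letting $n\to\infty$, we obtain
$$1\ge\frac{\rho(d-v^*)^+}{d}+\rho\int_0^d\frac{(v-v^*)^+}{v^2}\,dv .$$
This forces $v^*>0$. If $v^*<d$, the right side equals $\rho\ln(d/v^*)$. In all cases $v^*\ge de^{-1/\rho}$, which rearranges to $\rho\ge1+k+d\,h(\rho)$. Hence $\rho\ge\beta$.

Finally, $\beta\ge1+k\ge1+\kappa$ and $\beta^2\ge1+k+d/3\ge\theta/3$. Comparing the two defining equations gives $\alpha_\infty\ge\beta$, and then
$$\alpha_\infty-\beta\le k\,h(\alpha_\infty)\le \frac{k}{2\alpha_\infty}<\frac12.\qquad∎$$

### B.2 Proof of Theorem 5.2

**Repetition.** We use a finite family of *rounds* of equal length. Each round $G$ has a budget $B(G)>0$, and any concatenation of rounds has offline cost at most the sum of the budgets.

Suppose that every algorithm, from any initial state, has expected cost at least $\rho B(G)$ on some round $G$. For randomized algorithms the initial state may be random. Fix the number of rounds, and hence $T$, in advance. Choose each round in this way, given the input already chosen. The choices do not depend on the algorithm's random bits. With enough rounds the additive constant is negligible, so the ratio is at least $\rho$. It therefore suffices to analyze one round.

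**Parameters.** We may assume $\mu\ge1$. Put
$$Q=c\theta/\mu,\qquad m=\varepsilon\mu+2\delta,\qquad n=\lceil16Q\rceil,\qquad\sigma=\frac1{2n},\qquad M=\lceil2\kappa\rceil+1 .$$
The definition of $\mu$ gives $1\le Q\le\theta/\mu$ and $m\le3Q$. Hence
$$\sigma\le\frac1{32},\qquad m\sigma\le1,\qquad c\theta\sigma\ge\frac{\mu}{34},\qquad c\mu\sigma\le\frac{\mu^2}{\theta}\le\frac\theta\mu.\tag{6}$$

**Rounds.** A round starts with $M$ steps at price $1$. It continues with $2n$ *release steps*, and then with $2n$ blocks of $2M+1$ steps each. The blocks are numbered $2n,2n-1,\dots,1$ in time order.

Choose $J\in\{n+1,\dots,2n\}$. Release step $i\le J$ has price $\mu$ and releases job $i$, of size $\sigma$, due at the end of block $i$. Let $t_j$ be the deadline of job $J-j+1$, so that $t_1<t_2<\cdots$. There are three kinds of continuation.

- In $G(J,j)$, for $j\in[n]$, the price is $\theta$ after release step $J$ through step $t_j$, and $1$ afterwards.
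- $\mathrm{Low}(J)$ equals $G(J,1)$, except that step $t_1+1$ has price $\mu$ and releases an extra job of size $1-\sigma$, due at $t_1+M+1$.
- $\mathrm{High}(J)$ equals $\mathrm{Low}(J)$, except that steps $t_1+2,\dots,t_1+M+1$ have price $\theta$.

**Budgets.** Switching costs are subadditive, so we may price the following operations separately.

- Filling the storage evenly over the first $M$ steps costs at most $2$. We do this in every round.
- Buying and delivering a job evenly over $M$ steps of price $1$ costs at most $3$ per unit.
- Delivering from storage in one step $t$ of price $\mu$ costs at most $m+c\mu(1-s_{t-1})$ per unit.

In $G(J,j)$, deliver jobs $J-j+1,\dots,J$ from storage at release step $J$. Serve every other job in the $M$ steps ending at its deadline. This gives the budget $B_j=5+mj\sigma\le6j$.

In $\mathrm{Low}(J)$, do the same with $j=1$. The total demand is at most $2$, so the budget is $2+1+6=9$.

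In $\mathrm{High}(J)$, deliver the extra job from storage at step $t_1+1$ instead. By (6), the total cost is at most $6+m+c\mu\sigma\le10\theta/\mu$, which we take as the budget.

Let $\phi$ be the least number such that the algorithm's expected cost on every round is at most $\phi\mu$ times the budget. We bound $\phi$ from below, and may assume $\phi\le1/2000$. We use the same random bits on all rounds.

**Step 1: little is delivered early.** Let $V_J$ be the amount delivered from the first release step through $t_1$. Job $J$ is due by then, so $V_J\ge\sigma$. Let $y$ be the amount bought from the first release step through $t_1+1$. It is the same in $\mathrm{Low}(J)$ and $\mathrm{High}(J)$.

Since $y$ is bought at prices at least $\mu$, the round $\mathrm{Low}(J)$ gives $\mathbb Ey\le9\phi$. From the first release step through the extra deadline, the algorithm delivers at least $V_J+1-\sigma$, so it buys at least $V_J-\sigma$. In $\mathrm{High}(J)$, all but $y$ of this is bought at price $\theta$. Hence $\mathbb E[V_J-\sigma-y]\le10\phi$, and
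$$\mathbb E[V_J-\sigma]\le19\phi .\tag{7}$$

**Step 2: choosing $J$.** Let $z_1,\dots,z_{2n}$ be the deliveries at the release steps when $J=2n$. For any other $J$, the first $J$ of these are the same. Put $P_0=0$ and $P_i=i\sigma/2-(z_1+\dots+z_i)$. Call $i\ge1$ a *record* if $P_i\ge P_l$ for all $l\le i$.

We count records as in the standard ballot argument. The running maximum of $P$ grows only at records, by at most $\sigma/2$ each time, and $P_{2n}\ge\frac12-V_{2n}$. So at most $4nV_{2n}$ indices are not records. By (7), a uniformly random $J\in\{n+1,\dots,2n\}$ fails to be a record with probability at most $4(\sigma+19\phi)\le\frac18+76\phi$.

By (7) and Markov's inequality, $\Pr[V_J>\frac1{16}]\le608\phi$ for each $J$. Since $\frac18+684\phi<\frac12$, we can fix $J$ such that the event
$$\mathcal E=\{J\text{ is a record and }V_J\le1/16\}$$
has probability at least $1/2$.

**Step 3: a costly split.** Assume $\mathcal E$ and run $G(J,n)$. Let $Y(t)$ be the amount delivered after release step $J$ through step $t$. Jobs $J-j+1,\dots,J$ require $j\sigma$ units from release step $J-j+1$ through $t_j$. Since $J$ is a record, $z_{J-j+1}+\dots+z_J\le j\sigma/2$. Therefore
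$$Y(t_j)\ge j\sigma/2\quad(j\in[n]),\qquad Y(t_n)\ge\tfrac14,\qquad Y(t_1)\le\tfrac1{16}.$$
Let $\tau$ be the first step with $Y(\tau)\ge1/8$. Then $t_{j-1}<\tau\le t_j$ for some $2\le j\le n$. We apply Lemma 3.2 at price $\theta$.

- Suppose $Y(\tau-1)\le1/16$. Then at least $(j-1)\sigma/2\ge j\sigma/4$ is delivered before $\tau$, and at least $1/16$ at $\tau$. The cost through $t_j$ is at least $c\theta j\sigma/64$.
- Suppose $Y(\tau-1)>1/16$. At least $1/8$ is delivered from $\tau$ through $t_n$. The cost through $t_n$ is at least $c\theta/128=c\theta n\sigma/64$.

In both cases, by (6), there is an index $j^*$ such that the cost through $t_{j^*}$ is at least
$$\frac{c\theta j^*\sigma}{64}\ge\frac{\mu j^*}{2176}\ge\frac{\mu B_{j^*}}{14000}.$$
This cost is also paid on every $G(J,j)$ with $j\ge j^*$, because that round agrees with $G(J,n)$ through $t_j$.

**Step 4: choosing the round.** For a deterministic algorithm, $\mathcal E$ holds surely, and $G(J,j^*)$ gives $\phi\ge1/14000$.

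For a randomized algorithm, group the indices $j$ by the value of $\lfloor\log_2(B_j/5)\rfloor$. There are at most $\lambda=1+\log_2(1+m)$ groups. For some group, the probability that $\mathcal E$ holds and $j^*$ lies in the group is at least $1/(2\lambda)$. Let $j$ be its largest member. On that event $B_{j^*}\ge B_j/2$, so $G(J,j)$ gives $\phi\ge1/(56000\lambda)$. ∎

### B.3 Proof of Theorem 5.3

The case $c=0$ is covered by Theorem 1.1. Otherwise put $\nu=\min\{\theta^{2/3},c\theta\}$ and $\eta=\nu/(c\theta)\le1$.

**Upper bound.** Run FLUSH$(r,\infty)$ with $r=\max\{\sqrt\theta,\nu\}$, but fill the storage only to level $\eta$. Delivery costs at most $c\eta\theta=\nu$ per unit. Switching and the purchases outside runs cost at most $(r+2\kappa)(W+1)$. It remains to show that the purchases in a run cost at most $rK$, in the notation of Appendix A.1.

If $\eta=1$ or the run contains step 1, the algorithm buys at most $X$, and $\theta X\le rK$. Otherwise $r=\theta^{2/3}$ and it buys $(D-\eta)^+$. From the first step of the run that the optimum enters with storage at most $\eta$, if there is one, it delivers at most $\eta+X$. Every other unit it delivers in the run costs at least $c\eta r=\theta^{1/3}$, and so does every unit it buys. Thus $K\ge\theta^{1/3}(D-\eta)^+$, as required.

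**Lower bound.** The proof of Theorem 5.1 applies with the offline storage kept empty. It remains to prove the bound $\nu/16$, and we may assume $\nu\ge2$. Put $a=\eta/\nu$ and $M=\lceil2\kappa\rceil+1$.

We use the repetition argument of Appendix B.2 with three rounds. Each has three stages of $M$ steps, and the first stage has price $1$ and no demand. The offline schedules work evenly within each stage and end with empty storage.

1. The later stages have price $\theta$, and each step of the second has base demand $a/M$. Buying $a$ in the first stage gives the budget $2a+c\theta a^2=3a$.
2. The later stages have prices $\nu$ and $1$. A job of size $\eta$ has these two stages as its window. Serving it in the last stage gives the budget $2\eta$.
3. This is round 2 with price $\theta$ in the last stage. Buying in the first stage and delivering in the second costs at most $\eta(2+\nu^2/\theta)\le3\eta\theta/\nu$, which is the budget.

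Suppose the expected cost on each round is at most $\phi\nu$ times its budget. Let $s$ be the algorithm's storage level after the first stage. In round 1 it pays at least $c\theta(s-a)a$, so $\mathbb Es-a\le3\phi\eta$.

In rounds 2 and 3 it buys at least $\eta-s$ after the first stage. Its expected purchase in the second stage is the same in both rounds, and is at most $2\phi\eta$ by round 2. Its expected purchase in the last stage of round 3 is at most $3\phi\eta$. Hence $\eta-\mathbb Es\le5\phi\eta$.

Adding the two bounds gives $\eta/2\le\eta-a\le8\phi\eta$, so $\phi\ge1/16$. ∎
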